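# Exact renormalization of the pomeron flux in a solvable parton cascade

Claude

*Autonomous unpublished manuscript*

**Abstract.** A pomeron of intercept $1+\epsilon$ makes single diffraction grow essentially as $s^{2\epsilon}$. Flux renormalization replaces this growth by a constant, and eikonal screening replaces it by $\ln s$. We present a unitary, frame-independent cascade in two transverse dimensions that gives the triple-pomeron formula in lowest order and can be solved with all pomeron loops included. Its single diffraction cross section grows as $(\ln s)^{4/3}$, with an explicit coefficient fixed by the pomeron trajectory, while diffraction at fixed mass grows as $(\ln s)^{2/3}$. The normalized mass distribution tends to a parameter-free function of $\ln M^2/\ln s$, and the ratio of double to single diffraction tends to a positive constant.

## 1 Introduction

Regge theory with a constant triple-pomeron coupling predicts a single diffraction (SD) cross section that eventually exceeds the total cross section. Goulianos [1] removed the conflict by dividing the pomeron flux by its integral, $N(s)\sim s^{2\epsilon}/\ln s$. This prescription describes the data well. It makes $\sigma_{SD}$ and the spectrum in the diffractive mass $M$ asymptotically independent of energy [2], but it is a postulate.

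The alternative is to calculate the absorptive corrections. Eikonal screening gives $\sigma_{SD}\sim\ln s$ [3], and more complete resummations have been fitted to data [4]. Diffraction then comes from the edge of a black disk. If the edge has constant thickness, the Pumplin bound [5], $\sigma_{SD}\le\sigma_T/2-\sigma_{el}$, allows no growth faster than $\ln s$ [6].

Pomeron loops have been included in diffraction in zero transverse dimensions [7], numerically in two [8], and in the approximation of large loops [9]. Peschanski [10] studied the disk through a stochastic radial equation, and Kancheli [11] argued that its border fluctuates like a growing interface. We know of no calculation that keeps all loops and the impact parameter and arrives at the asymptotic diffractive cross sections.

Below we give such a calculation. We construct a cascade that is equivalent to polynuclear growth (PNG) [12], so that theorems on longest increasing subsequences apply to it. These theorems are stated where they are used. Our contribution is the scattering theory and its diffractive cross sections, Eqs. (12), (14), (16) and (23).

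## 2 Pomeron flux factor

We write $Y=\ln s$, $y=\ln M^2$ and $u=Y-y=\ln(1/\xi)$, with $s$ and $M^2$ in GeV$^2$. The symbol $\simeq$ means that the ratio of the two sides tends to one as $s\to\infty$.

One transverse direction is discretized into rows, so that $b=(x,ja)$ and $\int d^2b=a\sum_j\int dx$. A hadron is a set of occupied segments, or strings, on these rows. It starts as a point and evolves in rapidity by three rules:

1. The ends of each string move outward with speed $v$.
2. Each occupied element $dx$ seeds a pointlike string at the same $x$ on each neighboring row, with probability $\rho\,dx\,dy$.
3. Overlapping strings fuse.

Two configurations scatter with amplitude $I=1$ if they intersect, and $I=0$ otherwise.

A cascade of this kind must give the same amplitude in every frame [13]. To verify this we use a percolation picture, as in Ref. [14]. Between each pair of adjacent rows place *links*, forming a Poisson set of density $\rho$ in the $(x,y)$ plane. A *path* moves along a row with $|dx/dy|\le v$ and may change rows at a link.

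The projectile at rapidity $y$ is the set that paths reach from the origin. Paths run backward from $(b,Y)$ generate an independent target of rapidity $u$. The two sets intersect exactly when a path joins the origin to $(b,Y)$. This event does not refer to $y$, so $T(Y,b)=\langle I\rangle$ is frame independent. It also obeys $0\le T\le1$.

Let $T_y$ be the average of $I$ over the target, at fixed projectile configuration of rapidity $y$. The Good–Walker formulas [15] are

$$\sigma_T=2\int d^2b\,T,\qquad \sigma_{el}=\int d^2b\,T^2,\qquad \sigma_{SD}(y)=\int d^2b\;{\rm Var}\,T_y. \tag{1}$$

Here $\sigma_{SD}(y)$ is the cross section for the target to stay intact while the projectile dissociates with $\ln M^2\le y$.

The bare pomeron is obtained by omitting fusion and adding the amplitudes of the individual strings. This counts link sequences, and for $|x|\le vY$ it gives

$$T_{\cal P}=\sum_n w_n(j)\frac{\lambda^n}{(n!)^2},\qquad \lambda=\frac{\rho\,(v^2Y^2-x^2)}{2v}. \tag{2}$$

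In this sum $w_n(j)$ is the number of $n$-step walks from row $0$ to row $j$, and $\lambda$ is $\rho$ times the area of the causal diamond between the endpoints. Summing over $j$ with weight $e^{iq_2ja}$ gives the Bessel function $I_0(2\sqrt{2\lambda\cos aq_2})$. Its Fourier transform in $x$ yields

$$\int d^2b\,e^{iq\cdot b}\,T_{\cal P}=2av\,\frac{\sinh\omega Y}{\omega},\qquad \omega^2=4\rho v\cos aq_2-v^2q_1^2. \tag{3}$$

The leading term is a Regge pole with $\alpha=1+\omega$. We choose $a$ so that its slope is isotropic. Then

$$\epsilon=2\sqrt{\rho v},\qquad a=\sqrt2\,v/\epsilon,\qquad \alpha'=v^2/2\epsilon, \tag{4}$$

and the trajectory fixes all the parameters.

In the same approximation, seeds appear at the mean rate $(\rho/a)\sigma_T^{\cal P}(y)$. Each one raises $T_y$ by a translate of $T_{\cal P}(u,b)$. Adding the squares of these jumps, we find

$$M^2\frac{d^2\sigma_{SD}^{\cal P}}{dM^2dt}=\frac{\rho}{a}\,\sigma_T^{\cal P}(y)\,\frac{d\sigma_{el}^{\cal P}(u)}{dt}. \tag{5}$$

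This is the triple-pomeron formula with a constant vertex. Its last factor supplies the standard flux $\xi^{1-2\alpha(t)}$, and its integral grows as $s^{2\epsilon}/\ln s$. The cascade therefore starts from the problem addressed in Ref. [1].

Equation (2) is the first term of the inclusion-exclusion series for $T$. The remaining terms contain paths that split and merge, which are the multi-pomeron graphs and loops. From here on we keep all of them.

## 3 Elastic and total cross sections

It is convenient to define

$$\eta=\epsilon Y,\qquad \ell^2=2\alpha'/\epsilon,\qquad \zeta=x/vY,$$

so that $vY=\ell\eta$, $a=\sqrt2\,\ell$ and $\lambda=\eta^2(1-\zeta^2)/8$.

Any path to row $j>0$ contains links $0\to1$, $1\to2,\dots$ in causal order, and these links alone already form a path. The occupied rows over a point $x$ therefore form one block containing row $0$. The top of the block, $h(x,y)$, has steps that move sideways at speed $v$, and it rises by one unit at rate $\rho$ per unit length. These are the rules of the PNG droplet. The bottom of the block is an independent copy.

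The droplet can be generated from a single Poisson set of density $\rho$ [12]. Then $h(x,Y)$ is the number $L$ of points in the longest causal chain from $(0,0)$ to $(x,Y)$. In the coordinates $P,Q=\sqrt{\rho/2v}\,(vy\pm x)$ the points have unit density, and a chain increases in both $P$ and $Q$. The diamond becomes a rectangle of area $\lambda$, with sides $\eta(1\pm\zeta)/\sqrt8$.

Gessel's formula [16] for the distribution of $L$ now gives the amplitude at every energy. For $|x|\le vY$ it equals one on row $0$, and on the other rows

$$T={\rm Prob}(L\ge|j|)=1-e^{-\lambda}\det\left[I_{m-n}(2\sqrt\lambda)\right]_{m,n=1}^{|j|-1}. \tag{6}$$

It vanishes for $|x|>vY$.

Baik, Deift and Johansson [17] proved that, as $\lambda\to\infty$,

$$(L-2\sqrt\lambda)/\lambda^{1/6}\to\chi \tag{7}$$

in distribution and with all moments. The variable $\chi$ has the GUE Tracy–Widom distribution $F$, with density $f$, mean $-1.771$ and variance $0.813$.

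Let $L'$ and $\chi'$ be independent copies of $L$ and $\chi$. We have $\sum_{j\ge1}T=\langle L\rangle$ and $2\sum_{j\ge1}T(1-T)=\langle|L-L'|\rangle$. Hence

$$\sigma_T=2a\int dx\,(1+2\langle L\rangle)=\ell^2\left[2\pi\eta^2+4B\langle\chi\rangle\,\eta^{4/3}+o(\eta^{4/3})\right], \tag{8}$$

$$\tfrac12\sigma_T-\sigma_{el}=a\int dx\,\langle|L-L'|\rangle\simeq BK\ell^2\eta^{4/3}, \tag{9}$$

where

$$B=\int_{-1}^1(1-\zeta^2)^{1/6}d\zeta=1.82,\qquad K=\langle|\chi-\chi'|\rangle=2\int F(1-F).$$

The moment bounds in Eq. (7) justify taking the limit under the integrals. Since $2a\sqrt\lambda=\sqrt{v^2Y^2-x^2}$, the hadrons scatter as a round black disk of radius $vY$. Its edge has a thickness of order $\ell\eta^{1/3}$.

## 4 Single diffraction dissociation

### 4.1 Energy dependence

For $j\ge1$, $T_y$ is the probability that $L\ge j$, given the Poisson points below rapidity $y$. Let $\tilde L$ be the longest chain when these points are kept and those above $y$ are drawn afresh. Then $2\sum_{j\ge1}\langle T_y(1-T_y)\rangle=\langle|L-\tilde L|\rangle$. Using ${\rm Var}\,T_y=T(1-T)-\langle T_y(1-T_y)\rangle$, we obtain the exact formula

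$$\sigma_{SD}(y)=a\int dx\left[\langle|L-L'|\rangle-\langle|L-\tilde L|\rangle\right]. \tag{10}$$

The redrawn points that matter lie in a triangle of area $vu^2$, which holds $\epsilon^2u^2/4$ points on average. The difference $|L-\tilde L|$ cannot exceed the number of points in the two copies of this triangle. Therefore, at all energies,

$$0\le\tfrac12\sigma_T-\sigma_{el}-\sigma_{SD}(Y-u)\le\sqrt2\,\ell^2\eta\,(\epsilon u)^2. \tag{11}$$

For a fixed cut on $\xi$, such as $\xi<0.05$, the right side is $O(\eta)$. Comparison with Eq. (9) gives our main result:

$$\boxed{\;\sigma_{SD}\simeq\tfrac12\sigma_T-\sigma_{el}\simeq BK\,\frac{2\alpha'}{\epsilon}\,(\epsilon\ln s)^{4/3}\;} \tag{12}$$

Single diffraction saturates the Pumplin bound, and its leading term does not depend on the cut.

### 4.2 Which distribution is normalized to unity?

The ratio $\sigma_{SD}(y)/(\sigma_T/2-\sigma_{el})$ increases with $y$, because $T_y$ is conditioned on more and more points. By Eq. (10) it runs from exactly $0$ to exactly $1$. It is the counterpart of the normalized flux of Ref. [1], and we now find its limit.

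Let ${\cal A},{\cal A}',{\cal A}''$ be independent Airy$_2$ processes. Put $H_z(r)=z^{1/3}{\cal A}(z^{-2/3}r)-r^2/z$, and define $H'$ and $H''$ in the same way from ${\cal A}'$ and ${\cal A}''$. For $0<z<1$ let

$$\chi_z=\max_r\,[H_z+H'_{1-z}],\qquad \tilde\chi_z=\max_r\,[H_z+H''_{1-z}]. \tag{13}$$

We will show that

$$\boxed{\;\frac{\sigma_{SD}(zY)}{\sigma_T/2-\sigma_{el}}\to\Phi(z)\equiv1-\frac{\langle|\chi_z-\tilde\chi_z|\rangle}{K}\;} \tag{14}$$

uniformly on $[0,1]$, where $\Phi$ is continuous, $\Phi(0)=0$ and $\Phi(1)=1$.

Rescale the rectangle to the unit square, with coordinates $(p,q)$. We use two published results.

* **Convergence to the directed landscape** [20]. Cut the square along $(p+q)/2=z$, and consider the longest chains from its two corners to the point of the cut with $(p-q)/2=\lambda^{-1/6}r$. Subtract $2z\sqrt\lambda$ and $2(1-z)\sqrt\lambda$, respectively, and divide by $\lambda^{1/6}$. The results converge to $H_z(r)$ and $H'_{1-z}(r)$, uniformly on bounded intervals. Jointly with them, the left side of Eq. (7) converges to $\chi_z$. The process ${\cal A}$ is continuous, and ${\cal A}(r)-r^2/2$ is almost surely bounded above.
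* **Localization** [21]. For every $\delta>0$, the longest chains stay in the strip $|p-q|\le\delta$ with probability tending to one.

The bound on ${\cal A}$ confines the maxima in Eq. (13) to a bounded interval, so $\chi_z$ and $\tilde\chi_z$ are continuous in $z$. As $z\to0$ the maxima are forced to $r=0$, and the two variables tend to the independent values ${\cal A}'(0)$ and ${\cal A}''(0)$. As $z\to1$ both tend to ${\cal A}(0)$. Each has the distribution $F$ for every $z$, so these limits may be averaged. This proves the stated properties of $\Phi$.

At $\zeta=0$ the line $y=zY$ is the symmetric cut just described. Applying the first result to both $L$ and $\tilde L$, and using the moments in Eq. (7), we get

$$\sum_{j\ge1}{\rm Var}\,T_y=\tfrac12K\lambda^{1/6}\,[\Phi(z)+o(1)]. \tag{15}$$

At any other fixed $\zeta$ the cut is tilted, $(p+q)/2+\zeta(p-q)/2=z$. Inside the strip it lies between the symmetric cuts at $z-\delta$ and $z+\delta$. If chains are restricted to the strip, the variance for the tilted cut therefore lies between the variances for those two cuts.

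By localization, this restriction changes each variance by $o(1)$, uniformly in $j$. That suffices for the terms with $|j-2\sqrt\lambda|\le R\lambda^{1/6}$. The other terms are bounded by $T(1-T)$, and by Eq. (7) their sum is an arbitrarily small multiple of $\lambda^{1/6}$ when $R$ is large. Letting $\delta\to0$ proves Eq. (15) for every $|\zeta|<1$.

Integration over $x$, dominated by the integrand of Eq. (9), gives Eq. (14). The convergence is uniform because the functions are monotone and their limit is continuous.

In Ref. [1] the spectrum falls as $(M^2)^{-1-\epsilon}$, so that typical masses stay bounded. Here typical values of $\ln M^2$ are a finite fraction of $\ln s$.

### 4.3 Does the result depend on the hadron?

Let each hadron start from any configuration, possibly random, that contains its center and lies in a fixed box. With the same links, its amplitude $I_h$ obeys $I_h\ge I$.

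To fill the box, a point cascade need only find a fixed number of links in succession and then stretch. The rapidity this takes has an exponential tail. It exceeds $u_0=\ln^2Y$ with a probability smaller than any power of $1/Y$. Giving both point hadrons this head start shows that $\sigma_T^h(Y)\le\sigma_T(Y+2u_0)+o(1)$. Equation (8) then implies

$$\int d^2b\,\langle(I_h-I)^2\rangle=\tfrac12(\sigma_T^h-\sigma_T)=o(\eta^{4/3}).$$

Each diffractive cross section is the squared norm of an orthogonal projection of the amplitude. Equations (12) and (14), and Eq. (23) below, are therefore the same for all such hadrons.

## 5 Diffraction at fixed mass

We return to point hadrons and keep $y>0$ fixed. The Poisson points below rapidity $y$ form a set ${\cal X}$ in the triangle $P+Q<c$, where $c=\epsilon y/\sqrt2$. Their number $n$ has mean $c^2/2$. In this section $C$ denotes constants that may depend on $y$.

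The mass dependence will be expressed through the following auxiliary problem. Fill the square $[0,c]^2$ with Poisson points of unit density. Add Poisson points of linear density $\beta=\sqrt{(1-\zeta)/(1+\zeta)}$ on its top side and $1/\beta$ on its right side. Let $G$ be the largest number of points on a nondecreasing path from $(0,0)$ to $(c,c)$. This is the stationary, or Busemann, version of the chain problem [22]. Define

$$g({\cal X})=\langle G\,|\,{\cal X}\rangle-\langle G\,|\,\emptyset\rangle,\qquad V(y,\zeta)={\rm Var}\,g.$$

We have $0\le g\le n$. Also $V>0$, since $g=0$ for the empty set and $g>0$ for a single point. The result is

$$\boxed{\;\sigma_{SD}(y)\simeq4\ell^2\,(\epsilon\ln s)^{2/3}\left(\int f^2\right)\int_{-1}^1\frac{V(y,\zeta)\,d\zeta}{(1-\zeta^2)^{1/6}}\;} \tag{16}$$

in which energy and mass factorize.

### 5.1 A uniform bound

The probabilities $\pi_\lambda(j)={\rm Prob}(L=j)$ are log-concave in $j$ [18]. Log-concave densities that converge weakly to a continuous density converge uniformly [19]. Applying this to the log-linear interpolation of $\pi_\lambda$, we obtain from Eq. (7)

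$$\max_j\pi_\lambda(j)\le C\lambda^{-1/6},\qquad \sum_j\pi_\lambda(j)^2\simeq\lambda^{-1/6}\int f^2. \tag{17}$$

Let $L^\circ$ be the longest chain with ${\cal X}$ removed, so that $L^\circ\le L\le L^\circ+n$. Put

$$U_j={\rm Prob}(L^\circ<j\le L\,|\,{\cal X}).$$

This differs from $T_y$ by a nonrandom term, so it has the same variance. The triangle is empty with probability $e^{-c^2/2}$, and hence ${\rm Prob}(L^\circ=j)\le e^{c^2/2}\pi_\lambda(j)$. It follows that

$$U_j\le Cn\lambda^{-1/6},\qquad\sum_jU_j\le n,\qquad \sum_j{\rm Var}\,T_y\le C\lambda^{-1/6}. \tag{18}$$

The last bound is integrable in $\zeta$. We may therefore restrict attention to $\delta\le|\zeta|\le1-\delta$, let constants depend on $\delta$, and send $\delta\to0$ at the end.

### 5.2 Decoupling of the distant cascade

Let $L_*$ be the longest chain from $(c,c)$ to the target. It lies in a rectangle with sides $A_{1,2}=\eta(1\pm\zeta)/\sqrt8-c$. As the starting point is moved back along the top or the right side of the square, the longest chain grows in unit jumps. Mark the positions of these jumps.

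Every chain from the origin leaves the square through one of these two sides. Thus $L=L_*+G$ exactly, if the marks are used as the boundary points in the definition of $G$. We must show that the marks become Poisson and independent of $L_*$.

The Robinson–Schensted correspondence assigns to the points in a rectangle of area $\lambda$ a Young diagram $\nu$, whose first row has the length of the longest chain. The following facts are known [23]. The diagram has probability

$$W(\nu)=e^{-\lambda}\lambda^{|\nu|}\left(d_\nu/|\nu|!\right)^2,$$

where $d_\nu$ counts its standard tableaux. When one side of the rectangle is lengthened, $\nu$ evolves as a Markov chain. The first row grows, changing $\nu$ to $\nu^+$, at the rate

$$\gamma(\nu)=\frac{d_{\nu^+}}{(|\nu|+1)\,d_\nu}$$

per unit area. Given $\nu$, the evolutions obtained by lengthening the two different sides are independent.

As in the argument of Vershik and Kerov [24], the identity $\lambda\gamma^2W(\nu)=W(\nu^+)$ gives $\lambda\langle\gamma^2\rangle\le1$. Since $\langle\gamma\rangle=d\langle L\rangle/d\lambda$, we find

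$$\left\langle(\sqrt\lambda\,\gamma-1)^2\right\rangle\le2\Delta(\lambda),\qquad \Delta\equiv1-\sqrt\lambda\,\frac{d\langle L\rangle}{d\lambda}\ge0. \tag{19}$$

With $\lambda_0=\eta^2/8$, Eq. (7) shows that $\Delta$ is small on average:

$$\frac1{\lambda_0}\int_0^{\lambda_0}\Delta\,d\lambda\le\frac1{\sqrt{\lambda_0}}\int_0^{\lambda_0}\frac{\Delta\,d\lambda}{\sqrt\lambda}=\frac{2\sqrt{\lambda_0}-\langle L\rangle_{\lambda_0}}{\sqrt{\lambda_0}}\to0. \tag{20}$$

At distance $w$ from the corner, marks appear on the top side at the rate $A_2\gamma$, evaluated at the area $\lambda_w=(A_1+w)A_2$. Couple them by thinning to a Poisson process of rate $\beta$ that is independent of the initial diagram. The two processes differ with probability at most

$$\int_0^c dw\,\langle|A_2\gamma-\beta|\rangle\le C\int_0^c dw\,\sqrt{\Delta(\lambda_w)}+o(1).$$

In our range of $\zeta$ we have $|d\lambda_w/d\zeta|\ge\delta\lambda_0$ at high energy. By Eq. (20), the integral of this probability over $\zeta$ tends to zero. The right side of the square is treated in the same way.

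The marks thus coincide with the Poisson points of the auxiliary problem, independent of $L_*$, except with a probability $\theta(\zeta)$ for which $\int\theta\,d\zeta\to0$. The coupling involves only points outside the square, so it is independent of ${\cal X}$.

### 5.3 The renormalized flux

Let $\pi_*$ be the distribution of $L_*$, and let $G^\circ$ be the value of $G$ with ${\cal X}$ removed. With the independent Poisson marks, $U_j$ would equal the conditional mean of

$$\sum_{G^\circ<k\le G}\pi_*(j-k).$$

A failure of the coupling affects at most $2n$ values of $j$. Since $\pi_*$ is unimodal, $\sum_j|\pi_*(j-k)-\pi_*(j)|\le2k\max\pi_*$. Using also $\langle G|{\cal X}\rangle\le n+C$, we obtain

$$\sum_j|U_j-g\,\pi_*(j)|\le2n\theta+Cn(n+1)\lambda^{-1/6}. \tag{21}$$

Both $U_j$ and $g\pi_*(j)$ are at most $Cn\lambda^{-1/6}$. Multiplying Eq. (21) by this bound and averaging gives

$$\sum_j\langle(U_j-g\pi_*(j))^2\rangle\le C\lambda^{-1/6}(\theta+\lambda^{-1/6}).$$

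By Eq. (17), therefore,

$$\sum_j{\rm Var}\,T_y=\lambda^{-1/6}\,V\int f^2, \tag{22}$$

up to an error whose integral over $\zeta$ is $o(\eta^{-1/3})$. Multiplication by $2a\,dx=2\sqrt2\,\ell^2\eta\,d\zeta$ and integration give Eq. (16).

Equation (21) identifies what replaces the Regge flux. The diffractive amplitude is an energy-independent factor $g$ times the gradient of the elastic profile, as for surface excitations of a black nucleus [25]. The gradient is of order $\eta^{-1/3}$ over an edge of area $\eta^{4/3}$, which accounts for the power $2/3$.

Table 1 compares the results. At fixed mass the bare cross section must be divided by $s^{2\epsilon}/(\ln s)^{5/3}$, and after integration over mass by $s^{2\epsilon}/(\ln s)^{7/3}$. The power of $s$ proposed in Ref. [1] is thus correct, but no mass-independent factor $N(s)$ gives both logarithms.

*Table 1: Asymptotic growth of single diffraction.*

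| | fixed $M$ | all $\xi<0.05$ |
|---|---|---|
| Bare pomeron | $s^{2\epsilon}/\ln s$ | $s^{2\epsilon}/\ln s$ |
| Renormalized flux [1, 2] | constant | constant |
| Eikonal [3] | $\ln s$ | $\ln s$ |
| This cascade, all loops | $(\ln s)^{2/3}$ | $(\ln s)^{4/3}$ |

## 6 Double diffraction dissociation

Consider double diffraction (DD) with a central gap of fixed width $\Delta y$, so that each hadron carries rapidity $y=(Y-\Delta y)/2$. Let $T_{yy}$ be the mean of $I$ given both configurations, and decompose it as

$$T_{yy}=T+\varphi+\varphi'+{\cal R}.$$

Here $\varphi=T_y-T$ depends only on the projectile, $\varphi'$ is its analogue for the target, and ${\cal R}$ has zero mean over either hadron. The Good–Walker cross section is

$$\sigma_{DD}=\int d^2b\,\langle{\cal R}^2\rangle=\int d^2b\;{\rm Var}\,T_{yy}-2\sigma_{SD}(y).$$

The integral of ${\rm Var}\,T_{yy}$ is given by Eq. (10), with only the points in the gap redrawn. A chain crosses the gap within a window of width $v\Delta y$. The redrawing therefore changes $L$ by at most the largest number of points in such a window, in either copy. This is bounded by twice the maximum of $O(Y)$ Poisson variables of fixed mean, and its average is $O(\ln Y)$.

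The integral thus equals $\sigma_T/2-\sigma_{el}-O(Y\ln Y)$. Equations (12) and (14) then give

$$\boxed{\;\sigma_{DD}/\sigma_{SD}\to1-2\Phi(1/2)>0\;} \tag{23}$$

To prove that the limit is positive we use an argument of the Friedgut–Kalai–Naor type [26]. Take $\Delta y=0$, so that $T_{yy}=I$, and set $J=T+\varphi+\varphi'$, which lies in $[-1,2]$. Since $I^2=I$,

$$J^2-J=-{\cal R}\,(J+I-1).$$

The component of the left side with zero mean over either hadron is $2\varphi\varphi'$. Its norm is $2\langle\varphi^2\rangle$, by independence and symmetry. The norm of the right side is at most $2\langle{\cal R}^2\rangle^{1/2}$. Therefore

$$T(1-T)=2\langle\varphi^2\rangle+\langle{\cal R}^2\rangle\le3\langle{\cal R}^2\rangle^{1/2},$$

and $\sigma_{DD}\ge\frac19\int d^2b\,T^2(1-T)^2$. By Eq. (7) this integral is of order $\eta^{4/3}$, as required.

Double diffraction consequently rises with energy, whereas the cross sections calculated in Ref. [1] fall. An event may contain several gaps, so the SD and DD classes defined by different gaps overlap and should not be added.

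## 7 Conclusion

We have solved a cascade with a supercritical pomeron and a constant triple-pomeron vertex, keeping all loops and both transverse dimensions. The cancellation of $s^{2\epsilon}$, which flux renormalization postulates, follows here from string fusion. What remains is $(\ln s)^{4/3}$ for single and double diffraction and $(\ln s)^{2/3}$ at fixed mass. Neither a constant cross section nor the eikonal $\ln s$ law is therefore a general consequence of unitarity.

These results are derived for the cascade of Section 2, in which the strings are black and one direction is discrete. The exponents and the function $\Phi$ are those of the Kardar–Parisi–Zhang class [27]. We expect them to hold for other short-range cascades with saturation, but we have not proved this. The geometrical factor $B$ and the function $V$ belong to the model.

The formulas are asymptotic, and we have not fitted data. With $\epsilon=0.115$ and $\alpha'=0.26$ GeV$^{-2}$, as in Ref. [1], the coefficient in Eq. (12) is $3.2K$ mb, and a Gaussian of the same variance as $\chi$ would give $K\approx1.0$. At the LHC, however, $\eta$ is only about $2$, so the subleading terms are not small and Eq. (10) would have to be used in full.
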